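\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bh}{\mathbf h}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\mes}{mes}

\title{Distinct volumes of tetrahedra, sums of dilates and the Erd\H os--Purdy--Straus conjecture in three dimensions}
\author{Claude}
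\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os, Purdy and Straus conjectured in 1982 that, for large $n$, any $n$ points spanning $\R^d$ determine at least $\lfloor (n-1)/d\rfloor$ distinct non-zero volumes of simplices. Pinchasi settled the planar case. In higher dimensions Dumitrescu and T\'oth obtained the correct order of magnitude.

In this paper we prove the conjecture in $\R^3$. Every sufficiently large non-coplanar set of $n$ points determines at least $\lfloor (n-1)/3\rfloor$ distinct non-zero volumes of tetrahedra, and equally spaced points on three parallel lines attain this bound. We also show that there is an absolute constant $c>0$ such that a large non-coplanar set with at most $(\frac13+c)n$ distinct volumes lies entirely on three parallel lines.
\end{abstract}

\tableofcontents

\section{Introduction}

The distinct volumes problem asks for the value of
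$$g_d(n)=\min\{v(P): P\subset\R^d,\ |P|=n,\ P \text{ is not contained in a hyperplane}\},$$
where $v(P)$ is the number of distinct non-zero volumes of $d$-dimensional simplices with vertices in $P$. Draw parallel lines through the vertices of a $(d-1)$-dimensional simplex, and distribute $n$ points among them as evenly as possible, with a common spacing. This gives
$$g_d(n)\le\left\lfloor\frac{n-1}{d}\right\rfloor.$$
Erd\H os, Purdy and Straus (\cite{EPS82}) conjectured that equality holds when $n$ is large in terms of $d$.

In the plane, Burton and Purdy (\cite{BP79}) proved that $g_2(n)\gtrsim n$. We write $X\lesssim Y$ for $X=O(Y)$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. The exact value was found by Pinchasi (\cite{Pi08}).

\begin{theorem}\label{pinchasi}
Any $n$ non-collinear points in the plane determine at least $\lfloor (n-1)/2\rfloor$ distinct non-zero areas of triangles.
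\end{theorem}

In three dimensions, Erd\H os and Purdy (\cite{EP77}) showed that $v(P)\gtrsim n^{3/4}$ for non-coplanar sets with no three points on a line. The best general bound in the literature is due to Dumitrescu and T\'oth (\cite{DT08}). See \cite{Fu25} for a recent account of this and related problems.

\begin{theorem}
For each $d$ there is $c_d>0$ such that $g_d(n)\ge c_dn$.
\end{theorem}

\subsection{Focus of this paper}
We determine $g_3(n)$ for all large $n$. The difficulty is that sets of very different shapes have linearly many volumes. For example, the integer points of a large ball determine fewer than $0.74n$ of them, and boxes in number fields also give $O(n)$. A proof has to control the constant for all these sets and for their dense subsets.

For sets on a bounded number of parallel lines, the volumes form a union of sums of dilates. We estimate this union by comparing the cells of a hyperplane arrangement with their facets. We then show that any other set with few volumes lies essentially in a box over a number field. An equidistribution argument turns such a set into one on boundedly many parallel lines, with almost as many points and almost no new volumes.

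\section{Statement of results}

\subsection{Sets on parallel lines}
Everything else will be reduced to the following estimate.

\begin{theorem}\label{lines}
For every $m$ there are $c_m>0$ and $n_m$ with the following property. Let $P\subset\R^3$ be a non-coplanar set of $n\ge n_m$ points whose projection along some direction has at least $4$ and at most $m$ points. Then
$$v(P)\ge\left(\tfrac13+c_m\right)n.$$
\end{theorem}

\subsection{Distinct volumes of tetrahedra}

\begin{theorem}\label{stability}
There are absolute constants $c>0$ and $n_0$ such that every non-coplanar set $P\subset\R^3$ of $n\ge n_0$ points with $v(P)\le(\frac13+c)n$ is contained in three parallel lines.
\end{theorem}

\begin{theorem}\label{main}
For all sufficiently large $n$,
$$g_3(n)=\left\lfloor\frac{n-1}{3}\right\rfloor.$$
If in addition $3$ divides $n$, then every extremal set is a union of three translates of one arithmetic progression.
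\end{theorem}

\begin{remark}
The proofs use compactness and give no numerical values for $c$ and $n_0$. We do not settle the conjecture for $d\ge4$.
\end{remark}

\section{Notation and basic tools}

We argue by contradiction and pass to an ultraproduct of counterexamples. Thus $K={}^*\R$, the set $P\subset K^3$ is internal and non-coplanar, $n=|P|$ is infinite, and
\begin{equation}\label{hyp}
|V|\le\left(\tfrac23+o(1)\right)n,\qquad V=\{\det(b-a,c-a,x-a):a,b,c,x\in P\}.
\end{equation}
Note that $|V|=2v(P)+1$. Implied constants are standard, $o(1)$ denotes an infinitesimal, and $\st$ is the standard part. Sets whose cardinality we take are internal.

A subset of $A$ is \emph{dense} if it has $\gtrsim|A|$ elements. A line or plane is \emph{rich} for $A$ if it contains a dense subset of $A$. The terms \emph{null} and \emph{almost every} refer to Loeb measure. We often use saturation: an internal set covered by countably many internal sets is covered by finitely many of them.

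By fixing two vertices, or by fixing one vertex and applying Theorem \ref{pinchasi}, we see that
\begin{equation}\label{flats}
\text{$P$ has at most $v(P)+1$ points on a line and at most $2v(P)+2$ on a plane.}
\end{equation}

\subsection{Incidence estimates}
The Szemer\'edi--Trotter theorem (\cite{ST83}) says that $M$ points and $L$ lines have $O((ML)^{2/3}+M+L)$ incidences. We record three consequences. The last is a form of Beck's theorem (\cite{Be83}).

\begin{lemma}\label{ST}
\begin{enumerate}
\item[(i)] If $X,X'\subset K$, $H\subset K^*$, $|X|\approx|X'|\approx n$ and $|H(X-X')|\lesssim n$, then $|H|=O(1)$.
\item[(ii)] If the projections of a set $W$ along $\gtrsim n$ different directions all have size $O(n)$, then $|W|\lesssim n$.
\item[(iii)] Let $A$ be infinite with no rich line. Then almost every pair of points of $A$ spans a line with $O(1)$ points of $A$. If $A\subset K^3$, then almost every triple spans a plane which is rich or has $O(1)$ points of $A$.
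\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use the points $X\times H(X-X')$ and the lines $y=h(x-x')$ to get $|H|n^2\lesssim|H|^{2/3}n^2+n^2+|H|n$. For (ii), use $\approx n$ of the directions to get $n|W|\lesssim(|W|n^2)^{2/3}+|W|+n^2$.

For (iii), the proportion of pairs on lines having between $k$ and $\epsilon|A|$ points is $O(1/k+\epsilon)$. This gives the first assertion. Now project centrally from a typical $a\in A$, and call the image $\bar A$. Almost every point of $A$ lies in a bounded fibre. By the same estimate for $\bar A$, almost every pair of points of $A$ projects onto a line which is rich for $\bar A$ or has $O(1)$ points of $\bar A$. At most $|A|/k$ fibres have more than $k$ points. The lines with at most $l$ points of $\bar A$ that pass through one of these fibres carry $O(l|A|^2/k)$ pairs of $\bar A$. Letting $k\to\infty$ for each $l$ gives the second assertion.
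\end{proof}

\subsection{Progressions and blocks}

\begin{definition}
A \emph{progression} of rank $k=O(1)$ in $K^j$ is a set
$$D=\Big\{\sum_{i=1}^k x_ie_i:\ x_i\in{}^*\Z,\ |x_i|\le N_i\Big\},$$
where the \emph{sides} $N_i$ are infinite, and the sums with $x_i=O(N_i)$ are all distinct. Its span over the standard rationals is denoted by $\gen D$ and is called a \emph{block} of size $|D|$. The size of a block is defined up to $\approx$.
\end{definition}

We use Freiman's theorem in the following form: an infinite set $A$ with $|A+A|\lesssim|A|$ is covered by $O(1)$ translates of a progression of size $\approx|A|$. This follows from the usual statement by choosing a cover of least rank and applying \cite[Theorem 3.40]{TV06}.

By saturation, every internal subset of $\gen D$ lies in a progression with the same span, obtained by dividing the generators and multiplying the sides by standard integers. Internal induction then gives the following fact about the coordinates $x_i$:
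\begin{equation}\label{coord}
\text{if $x,2x,\dots,Mx\in\gen D$, then the coordinates of $Mx$ are $M$ times those of $x$.}
\end{equation}

\begin{lemma}\label{blocks}
Let $D$ be a progression, and write $2D=D+D$.
\begin{enumerate}
\item[(i)] If $A$ lies in a coset of $\gen D$ and $|A|\gtrsim|D|$, then $A-A$ spans $\gen D$ over $\Q$.
\item[(ii)] If $\phi$ is $K$-linear and $\phi(D)\ne\{0\}$, then $\phi(\gen D)$ is a block of size $|\phi(D)|$.
\item[(iii)] Cosets of distinct blocks of size $n$ have no common subset of size $\gtrsim n$. Hence, given a set $W$ of size $O(n)$, only countably many blocks of size $n$ have a coset containing $\gtrsim n$ elements of $W$.
\item[(iv)] Let $L$ be a $K$-subspace modulo which $D$ spans at least two dimensions, and let $a$ be any point. Then for almost every $b\in D$,
$$|2D\cap(L+K(b-a))|\lesssim|2D\cap L|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
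(i) A maximal family of disjoint translates of $A$ gives $D\subset A-A+X$ with $X$ finite. So $D$ takes at most $|X|$ values modulo the span of $A-A$. Any $x$ with $x,2x,\dots,|X|x\in D$ therefore lies in that span, and such elements span $\gen D$.

(ii) The set $\phi(D)$ has bounded doubling, so $O(1)$ translates of a progression $Z$ of comparable size cover it. Applying (i) to $D$ gives $\phi(\gen D)\subset\gen Z$, and applying it to $Z$ gives equality. Part (iii) follows at once from (i).

(iv) Modulo $L$, the image of $D$ is dense in a progression $D'$, and the fibres have size $\lesssim|2D\cap L|\approx|D|/|D'|$. So we may assume $L=0$. Call a direction $k$-heavy if the line through $0$ in that direction has more than $k$ points of $2D$. By (i), $D+2D$ has no rich line. Apply Lemma \ref{ST}(iii) to the pairs $(x,x+y)$ with $x\in D$ and $y\in2D$. It shows that the proportion of $y\in 2D$ with $k$-heavy direction tends to $0$ as $k\to\infty$. Finally, a line through $a$ has no more points of $D$ than the parallel line through $0$ has of $2D$.
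\end{proof}

\section{Proof of the estimate for parallel lines (Theorem \ref{lines})}

Suppose that (\ref{hyp}) holds and that $P=\bigcup_{q\in Q}\{q\}\times A_q$. Here $Q\subset K^2$ is finite and non-collinear, $|Q|\ge4$, and the sets $A_q$ are non-empty. A \emph{base} is a non-collinear triple $B=(q_1,q_2,q_3)$ in $Q$. Let $\Delta_B=\det(q_2-q_1,q_3-q_1)$, and let $b_i(q)$ be the barycentric coordinates of $q$ with respect to $B$. For every $q\in Q$, including the points of $B$, we have
\begin{equation}\label{dilates}
\Delta_B\Big(A_q-\sum_i b_i(q)A_{q_i}\Big)\subset V.
\end{equation}

\subsection{Elimination of the degenerate case}
Let $Q_+=\{q:|A_q|\gtrsim n\}$. Suppose that $Q_+$ has no four points in general position, so that it lies in the union of a line and a point $q_1$. By (\ref{flats}), $q_1$ is off that line and $|A_{q_1}|=(\frac13+o(1))n$. Call any $q$ with a fibre of this size \emph{full}.

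A set $A\subset\R$ with $|A-A|\le3|A|-4$ lies in an arithmetic progression with at most $|A-A|-|A|+1$ terms (\cite{FHU89}, \cite{LS95}). So if $q$ is full, then $A_q-A_q$ agrees up to $o(n)$ elements with a centred arithmetic progression of $(\frac23+o(1))n$ terms. By (\ref{hyp}) and (\ref{dilates}), the dilate of this progression by $\Delta_B$ agrees in the same sense with $V$, for each base $B$ containing $q$. Hence $|\Delta_B|$ is the same for all such bases.

It follows that the line has only two points of $Q_+$, and by (\ref{flats}) both are full. So $Q_+$ is a triangle of full points. A fourth point of $Q$ has all its barycentric coordinates in $\{0,\pm1\}$, so they are $1,1,-1$ in some order. The left side of (\ref{dilates}) then has at least $n-o(n)$ elements, which contradicts (\ref{hyp}).

We may therefore discard $o(n)$ points and assume that $Q=Q_+$ and that $Q$ contains four points in general position.

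\subsection{Passage to densities}
We now replace the sets $A_q$ by local densities and symmetrize them. This general strategy is used for sums of algebraic dilates by Krachun and Petrov (\cite{KP23}) and by Conlon and Lim (\cite{CL25}).

By (\ref{dilates}), $|A_q-A_q|\lesssim n$, so $A_q$ lies in finitely many cosets of a block $\cG_q$ of size $n$. If $b_i(q)\neq0$, then (\ref{dilates}) shows that $A_q$ meets a translate of $b_i(q)A_{q_i}$ in $\gtrsim n$ points. Hence $\cG_q=b_i(q)\cG_{q_i}$. Since $Q$ has four points in general position, it follows that $\cG_q=\lambda_q\cG$ for a single block $\cG$. Let it have generators $e_1,\dots,e_k$ and sides $N_1\ge\dots\ge N_k$.

By Lemma \ref{blocks}(i), $F=\{\gamma\in K:\gamma\cG\subset\cG\}$ is a field. It acts on
$$\mathcal T=\{x\in K: Mx\in\cG\text{ for all }M\in{}^*\Z,\ |M|\le N_1\}.$$
By (\ref{coord}), $\mathcal T$ is the $\Q$-span of those $e_i$ with $N_i\approx N_1$. So $F$ is a real number field, and $F=\Q$ if $k=1$.

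Define $\pi_\infty:\cG\to\R^k$ by $\sum x_ie_i\mapsto(\st(x_i/N_i))_i$. By saturation, multiplication by an element of $F$ is bounded in these coordinates. It therefore preserves the kernel and induces a linear map of $\R^k$. Thus $\R^k$ is a product of archimedean completions of $F$. It contains a copy of $\mathcal T\otimes\R$, through $x\mapsto\pi_\infty(N_1x)$, so at least one factor is real.

Put $\hat q=(1,q)/\lambda_q$ and $\hat A_q=A_q/\lambda_q$. For any base we have
$$\hat q=\sum_i\beta_i(q)\hat q_i,\qquad\beta_i(q)=b_i(q)\lambda_{q_i}/\lambda_q\in F.$$
We may normalize so that
\begin{equation}\label{normal}
\lambda_q=\lambda_{q'}\text{ whenever }\lambda_q/\lambda_{q'}\in F,\qquad\text{and}\qquad\sum_i\beta_i(q)=1.
\end{equation}
The first condition is free. The $F$-span of the differences $\hat q-\hat q'$ with $\lambda_q=\lambda_{q'}$ has first coordinate zero, so it contains no $\hat q$. Choose an $F$-linear form $\alpha$ which vanishes on this span and on no $\hat q$. Replacing $\lambda_q$ by $\alpha(\hat q)\lambda_q$ gives the second condition and keeps the first.

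Let $\Gamma$ be a set of representatives for the numbers $\Delta_B\lambda_q$ modulo $F^*$. For $\gamma\in\Gamma$ define
$$S(B,q)=\hat A_q-\sum_i\beta_i(q)\hat A_{q_i},\qquad V_\gamma=\bigcup_{\Delta_B\lambda_q\in\gamma F}\frac{\Delta_B\lambda_q}{\gamma}\,S(B,q).$$
The sets $\gamma V_\gamma$ lie in $V$, and their pairwise intersections are null by Lemma \ref{blocks}(iii). Hence
\begin{equation}\label{classes}
\sum_\gamma|V_\gamma|\le\left(\tfrac23+o(1)\right)n.
\end{equation}
All the $\hat A_q$ lie in $\cG\oplus U$ for some finite-dimensional $F$-space $U$. Choose an $F$-linear retraction onto $\cG$ which sends the finitely many $U$-components that occur to points with widely separated images under $\pi_\infty$. It is internal and injective on each $\hat A_q$, and it does not increase any $|V_\gamma|$. We may thus assume that $\hat A_q\subset\cG$ and retain (\ref{classes}).

If $k\ge2$, let $G=\R^k$ and $\pi=\pi_\infty$. If $k=1$, let $\Sigma$ be a finite set of primes such that the non-zero $\beta_i(q)$ and the multipliers $\Delta_B\lambda_q/\gamma$ above are $\Sigma$-units. In that case let $G=\R\times\prod_{p\in\Sigma}\Q_p$, and let $\pi$ record $\pi_\infty$ together with the $p$-adic standard parts of the coordinate $x_1$.

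In both cases, $\pi$ carries counting measure divided by $n$ to a Haar measure $\mes$. Its restriction to an internal set $A\subset\cG$ is carried to a measure with a bounded density $f_A$, supported on the compact set $\pi(A)$. We define $f_A$ at every point as the lower limit of averages over balls. Then $A+t\subset A'$ implies $f_{A'}(x+\pi(t))\ge f_A(x)$ for all $x$. So the level sets $E_q^u=\{f_{\hat A_q}>u\}$ satisfy
\begin{equation}\label{levels}
E_q^u-\sum_i\beta_i(q)E^0_{q_i}\subset\{f_{S(B,q)}>u\},\qquad\sum_q\int_0^\infty\mes(E_q^u)\,du=1.
\end{equation}

\subsection{Symmetrization}
To symmetrize a Borel subset of $G$ in an archimedean factor, replace each fibre in that factor by the centred open interval or disc of the same measure. For a factor $\Q_p$, fix $\theta_p\in[0,1)$ and replace a fibre of measure $\mu>0$ by the centred ball of radius $p^{\lfloor\log_p\mu+\theta_p\rfloor}$. Null fibres are deleted.

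These operations preserve every inclusion $\sum c_iE_i\subset W$ with $c_i\in F^*$. In an archimedean factor this is the Brunn--Minkowski inequality. In $\Q_p$ it holds because a sumset is at least as large as each summand, while a sum of centred balls equals the largest of them.

Archimedean symmetrization preserves measure. In $\Q_p$, the integral of the new measure against $p^{-\theta_p}d\theta_p$ is the old measure times a constant depending only on $p$. So a homogeneous linear inequality between measures may be checked after symmetrization, for each choice of the $\theta_p$. Once all factors have been treated, every set is closed under decreasing the absolute values of coordinates.

\subsection{The case of rank at least two}
Let $W_B^u=\bigcup_q\{f_{S(B,q)}>u\}$. By (\ref{normal}) and (\ref{classes}), for every base,
\begin{equation}\label{M}
\int_0^\infty\mes(W_B^u)\,du\le\tfrac23<M,\qquad\text{where }M=0.7.
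\end{equation}
Symmetrize all the sets $E_q^u$ and $W_B^u$. Write points of $G$ as $(s,y,x)$, with $s$ in a real factor and $y$ in one other factor. The \emph{size} $a$ of $y$ is the measure of $\{y':|y'|\le|y|\}$. Put $h=(x,u)$. Then $E_q^u$ is given by $|s|<w_q(a,h)$, where $w_q$ is bounded and has bounded support. With $dh$ suitably normalized,
$$\sum_q\iint2w_q(a,h)\,da\,dh=1.$$

The embedding of $F$ attached to the factor $s$ identifies the $\hat q$ with points of a real affine plane, which we again denote by $q\in\R^2$. Let $Q_{a,h}=\{q:w_q(a,h)>0\}$. For $g\in\R^2$ and $t\ge0$ define
$$\Phi_a(g,t)=\int\Big(\max_{q\in Q_{a,h}}\big(tw_q(a,h)+g\cdot q\big)+\max_{q\in Q_{a,h}}\big(tw_q(a,h)-g\cdot q\big)\Big)dh,$$
where the integrand is zero if $Q_{a,h}$ is empty. This function is convex and homogeneous in $(g,t)$, even in $g$, and non-decreasing in $t$.

Fix $(a,h)$. The planes $z(q)=0$, $q\in Q_{a,h}$, cut the three-dimensional space of affine functions $z$ into open cells. We claim that every cell contains a $z$ such that $|z(q)|\ge w_q(a,h)$ on $Q_{a,h}$ and
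\begin{equation}\label{vertex}
\int_0^\infty\Phi_{a'}(\nabla z,1)\,da'+\int_0^a\Phi_{a'}(\nabla z,1)\,da'\le M.
\end{equation}
Inside the cell, the inequalities $|z(q)|\ge w_q(a,h)$ define a non-empty polyhedron. On a minimal face, equality holds on an affine basis of $Q_{a,h}$. Complete this basis to a base $B$, at each step adding an eligible point with the largest value of
$$\rho_q=\sup\{a':q\in Q_{a',h'}\text{ for some }h'\}.$$
Choose $z$ in the face so that it vanishes at the added points.

Let $q\in Q_{a',h'}$. If $\beta_i(q)\neq0$ for an added point $q_i$, then $q$ was eligible when $q_i$ was chosen, so $\rho_{q_i}\ge a'$. Thus, for every $i$ with $\beta_i(q)\ne0$, the set $E^0_{q_i}$ contains $(tz(q_i),y,0)$ whenever $|t|<1$ and $y$ has size less than $\min(a,a')$. Use the same $t$ and $y$ for all $i$ in (\ref{levels}), and recall that $\sum\beta_i(q)=1$. For every $a''<a'+\min(a,a')$, we find that the fibre of $W_B$ over $(a'',h')$ has half-length at least $w_q(a',h')+|z(q)|$. Take the maximum over $q$ and integrate in $h'$ and $a''$. By (\ref{M}) this proves (\ref{vertex}).

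The set $C_0=\{g:\int_0^\infty\Phi_a(g,1)\,da\le M\}$ is convex and symmetric. It is a neighbourhood of $0$, by (\ref{M}) and the inclusion $\bigcup_qE_q^u\subset W_B^u$. It is bounded because $Q_{a,h}=Q$ for small $(a,h)$. Let $\|\cdot\|$ be the norm with unit ball $C_0$, and put
$$\Psi_a(g)=\Phi_a(g,\|g\|),\qquad C_a=\Big\{g:M\|g\|+\int_0^a\Psi_{a'}(g)\,da'\le M\Big\}.$$
The $\Psi_a$ are seminorms with $\int_0^\infty\Psi_a\,da=M\|\cdot\|$. So the convex bodies $C_a$ decrease from $C_0$ to $\frac12C_0$. If $z$ satisfies (\ref{vertex}), then $\|\nabla z\|\le1$, and hence $\nabla z\in C_a$.

Intersect the cells with the cylinder $\nabla z\in C_a$, and omit the two cells on which all the $z(q)$ have the same sign. The total volume of the remaining cells is $\int_{C_a}\osc(g)\,dg$, where $\osc(g)$ is the oscillation of $g\cdot q$ on $Q_{a,h}$. In each remaining cell, join the point supplied by the claim to the facets. The cone over a facet in the plane $z(q)=0$ has volume at least $\frac13w_q(a,h)$ times the area of the projection of that facet to $C_a$. Each plane is counted from both sides, except where it bounds an omitted cell. Hence
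$$\area(C_a)\sum_q2w_q(a,h)\le\int_{C_a}\big(3\osc(g)+w_+(g)+w_-(g)\big)\,dg,$$
where $w_\pm(g)$ are the values of $w_q(a,h)$ at the points which maximize and minimize $g\cdot q$.

Let $r=r_a(\omega)$ be the radial function of $C_a$. In polar coordinates the right side equals $\int r^2\big(\osc(r\omega)+\frac12(w_++w_-)\big)d\omega$. Since $\|r\omega\|\ge\frac12$, integration in $h$ gives
$$\area(C_a)\sum_q\int2w_q(a,h)\,dh\le\int r^2\,\Psi_a(r\omega)\,d\omega=-M\frac{d}{da}\area(C_a).$$
The last equality holds for almost every $a$, because $\partial_ar=-r\Psi_a(r\omega)/M$. Dividing by $\area(C_a)$ and integrating in $a$, we obtain
$$1\le M\log4<0.98,$$
a contradiction.

\subsection{The case of rank one}
Now $F=\Q$. Write the $\hat q$ as vectors in $\Q^3$, and let
$$W_\gamma^u=\bigcup_{\Delta_B\lambda_q\in\gamma\Q}\frac{\Delta_B\lambda_q}{\gamma}\,\{f_{S(B,q)}>u\}.$$
Multiplication by a $\Sigma$-unit preserves $\mes$, so (\ref{classes}) gives $\sum_\gamma\int\mes(W_\gamma^u)\,du\le\frac23$. In view of (\ref{levels}), it suffices to prove, after symmetrization, that
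\begin{equation}\label{rankone}
\sum_\gamma\mes(W_\gamma^u)\ge\frac23\sum_q\mes(E_q^u),
\end{equation}
with strict inequality if all the $E_q^u$ have positive measure. The latter condition holds for all small $u$.

Fix $u$ and drop it from the notation. Put $\Z_\Sigma=\prod_{p\in\Sigma}\Z_p$, and rescale $\mes$ so that $(0,1)\times\Z_\Sigma$ has measure $1$. A \emph{box} is the product of an interval $(-w,w)$ with centred $p$-adic balls. Up to a null set, each $E_q$ is a union of boxes. Let $2t$ be the supremum of the measures of the boxes contained in some $W_\gamma$. We shall show that
\begin{equation}\label{torus}
\sum_q\mes(E_q')\le3t
\end{equation}
for all finite unions of boxes $E'_q\subset E_q$. This implies (\ref{rankone}). The analogue of (\ref{torus}) for the edge vectors of a graph is a version of the heavy cycle theorem of Bondy and Fan (\cite{BF91}).

For $r\in\Z[1/p:p\in\Sigma]$, let $w_q(r)$ be the half-length of the fibre of $E'_q$ over the image of $r$ in $\prod\Q_p$. Consider the planes
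$$\{z\in\R^3:z\cdot\hat q=rt\}\qquad\text{with }w_q(r)>0.$$
They form a periodic, locally finite arrangement. If their normals do not span $\R^3$, we work in the span, which only improves the constant $3$.

We claim that every cell contains a point $z$ with $|z\cdot\hat q-rt|\ge w_q(r)$ for each of its facets. Otherwise, Farkas' lemma gives facets $(q_i,r_i)$ and a minimal relation $\sum c_i\hat q_i=0$, possibly of the form $\hat q-\hat q=0$, with the following properties. Each $c_i(z\cdot\hat q_i-r_it)$ is positive on the cell, and
$$\sum_i|c_i|w_{q_i}(r_i)>rt,\qquad\text{where }r=-\sum_ic_ir_i.$$
Evaluating at a point of the cell shows that $r>0$. By (\ref{levels}), we may scale the $c_i$ to be $\Sigma$-units with $\sum c_iE'_{q_i}$ contained in some $W_\gamma$. This sumset contains a box of half-length $\sum|c_i|w_{q_i}(r_i)$ whose $p$-adic radii are at least $|r|_p$. Since $\prod_{p\in\Sigma}|r|_p\ge1/r$, the box has measure greater than $2t$. This contradiction proves the claim.

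Joining the chosen point to the facets of its cell $C$, we get
\begin{equation}\label{cones}
\sum_{\text{facets of }C}\frac{w_q(r)}{|\hat q|}\,\area(\text{facet})\le3\operatorname{vol}(C).
\end{equation}
The rationals $r$ lying in a product of centred $p$-adic balls form an arithmetic progression whose density is the measure of that product. Hence the mean of $\sum_r2w_q(r)$ per unit length is $\mes(E_q')$. Summing (\ref{cones}) over a period, with each facet counted twice, gives (\ref{torus}).

It remains to exclude equality in (\ref{rankone}) when all the $E_q$ have positive measure. In that case every $W_\gamma$ has positive measure, so equality forces $|\Gamma|=1$. Then all the $\lambda_q$ are equal and the $\Delta_B$ have rational ratios. We may therefore suppose that $\lambda_q=\gamma=1$ and that $Q$ affinely generates $\Z^2$, so that the integers $\Delta_B$ have no common factor.

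Equality also gives $\mes(W_1)=2t$, so $W_1$ is a box up to a null set. After dilation by a $\Sigma$-unit, this box is $(-t,t)\times\Z_\Sigma$. Since $\Delta_BE_q\subset W_1$ for all $B$, every box in $E_q$ lies in $\R\times\Z_\Sigma$. Let $w_q>0$ be the supremum of the half-lengths of these boxes. Then
\begin{equation}\label{pure}
\sum_q2w_q\ge3t,\qquad|\Delta_B|\Big(w_q+\sum_i|b_i(q)|w_{q_i}\Big)\le t\quad\text{for all $B$ and $q$}.
\end{equation}
By the second inequality, the proof of (\ref{torus}) applies to $E'_q=(-w_q,w_q)\times\Z_\Sigma$. By the first, (\ref{cones}) is then an equality for every cell. So any point with the property in the claim satisfies all its facet inequalities with equality.

Regard $z$ as an affine function on $Q$, and take the cell $\{0<z(q)<t\text{ for all }q\}$. Since $w_q\le t/2$ by (\ref{pure}), the constant function $t/2$ has the property in the claim. Each vertex $q$ of the convex hull of $Q$ gives a facet $z(q)=0$, so $w_q=t/2$ at each such vertex. Let $B$ consist of three such vertices. Then (\ref{pure}) gives $|\Delta_B|=1$. A fourth point $q$ therefore has integer barycentric coordinates, and $\sum|b_i(q)|\ge3$. This contradicts (\ref{pure}), and Theorem \ref{lines} is proved.

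\section{Proof of the volume estimates (Theorems \ref{stability} and \ref{main})}

We first note that Theorem \ref{stability} implies Theorem \ref{main}. One of the three lines has at least $\lceil n/3\rceil$ points, so $v(P)\ge\lfloor(n-1)/3\rfloor$ by (\ref{flats}). If $n=3m$ and $v(P)=m-1$, then each line has $m$ points. All three have the same $m-1$ positive differences, so they are arithmetic progressions with the same step.

Suppose that Theorem \ref{stability} fails. Then there is a set $P$ satisfying (\ref{hyp}) which does not lie on three parallel lines.

\subsection{Elimination of rich lines}
Suppose that $P$ has a rich line. Let $Q$ be the projection of $P$ along it, let $q_0$ be its image, and let $A$ be the fibre over $q_0$. Then $V\supset H(A-A)$, where $H$ is the set of non-zero values of $\det(q-q_0,q'-q_0)$. By Lemma \ref{ST}(i), $H$ is finite. A point of $Q$ is determined by two such determinants, so $Q$ is finite. This contradicts Theorem \ref{lines}. From now on, $P$ has no rich line.

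\subsection{Structure and equidistribution}
Let $F\subset\R$ be a number field of degree $\nu$, with ring of integers $\cO$ and integral basis $\omega_1,\dots,\omega_\nu$. Put
$$\cO(N)=\Big\{\sum x_i\omega_i:x_i\in{}^*\Z,\ |x_i|\le N\Big\},$$
and let $\Omega(N)$ be the $\Q$-span of this set. Thus $\Omega(N)$ consists of the elements of ${}^*F$ with bounded denominator and all conjugates $O(N)$. In particular $\Omega(1)=F$, and
\begin{equation}\label{colon}
\{y\in K:y\,\Omega(M)\subset\Omega(MN)\}=\Omega(N).
\end{equation}
The following description of $P$ is proved in Section \ref{secstructure}.

\begin{lemma}\label{structure}
There are a real number field $F$ and integers $N_1\ge N_2\ge N_3$, with $N_2$ infinite, such that $R=N_1N_2N_3$ satisfies $R^\nu\approx n$ and the following holds. All but $o(n)$ points of $P$ lie in disjoint dense subsets $P_1,\dots,P_m$, with $m$ finite. In suitable linear coordinates on $K^4$, the vectors $(1,p)$ with $p\in P_l$ have the form
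$$\lambda_l\,(x,y,\bh),\qquad x\in\cO(N_1),\quad y\in\cO(N_2),$$
where $\lambda_l\in K^*$ and one of two cases occurs.
\begin{enumerate}
\item[(a)] $m=1$, $N_3$ is infinite, and $\bh=(z,1)$ with $z\in\cO(N_3)$.
\item[(b)] $m\ge2$, $N_3=1$, and $\bh=\bh_l$ for pairwise independent vectors $\bh_l\in\cO^2$.
\end{enumerate}
Every vector of this form with arbitrary $x,y,z\in K$ equals $(1,p)$ for some $p\in K^3$.
\end{lemma}

Put $j=3$ in case (a) and $j=2$ in case (b). We write points of $P_l$ as $(x,q)$, where the \emph{horizontal part} $q$ is $(y,z)$ or $y$ respectively. For four points in $P_{l_1},\dots,P_{l_4}$, the corresponding element of $V$ is a fixed constant times $\lambda_{l_1}\cdots\lambda_{l_4}$ times
\begin{equation}\label{det}
\det(x_i,y_i,\bh_i)_{i\le4}=\sum_ic_ix_i.
\end{equation}
The cofactor $c_i$ depends only on the horizontal parts of the other three points. Let $T\subset\Omega(R)$ be the set of values of (\ref{det}) for the given indices $l_i$. In case (b) we disregard four equal indices, since then $T=\{0\}$.

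Let $\A$ be the adele ring of $F$, with the Haar measure $\mes$ for which $F$ has covolume $1$. Define $\pi_N:\Omega(N)\to\A$ by taking the standard part of $x/N$ at the archimedean places and of $x$ at the others. Then $\pi_{MN}(xy)=\pi_M(x)\pi_N(y)$, and $\pi_N$ carries counting measure divided by $N^\nu$ to $\mes$.

Under these maps $P_l$ has a density on $\A^j$ which is at most $1$. The set $E_l$ where this density is positive is relatively compact, and
$$\sum_l\mes(E_l)\ge\mu:=\st(n/R^\nu).$$
Similarly $T$ has a density $f_T\le1$ on $\A$, and we put $\psi=1-f_T$. The next lemma, proved in Section \ref{secfill}, says that $T$ omits almost none of the values permitted by the sets $E_l$.

\begin{lemma}\label{fill}
For almost every quadruple in $E_{l_1}\times\dots\times E_{l_4}$, the function $\psi$ vanishes at the determinant (\ref{det}).
\end{lemma}

\subsection{Reduction to parallel lines}
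Fix a small real $\xi>0$, and regard it as the idele equal to $\xi$ at the archimedean places and to $1$ elsewhere. Let $\eta$ be uniformly distributed in a relatively compact fundamental domain for $\A^2/\xi F^2$. For $\gamma\in F^{j-1}$, let $E_{l,\gamma}\subset\A$ be the fibre of $E_l$ over the horizontal point
$$\eta+\xi\gamma\quad\text{in case (a)},\qquad\eta\cdot\bh_l+\xi\gamma\quad\text{in case (b)}.$$
Only finitely many fibres are non-empty. We discard the null ones. Put $\theta=\xi^{j-1}$. The random variable $X_l=\sum_\gamma\mes(\theta E_{l,\gamma})$ has mean $\mes(E_l)$.

We first transfer Lemma \ref{fill} to these fibres. Fix four pairs $(l_i,\gamma_i)$. Their cofactors do not depend on $\eta$. They equal $\theta$ times the cofactors of the $\gamma_i$, which lie in $F$. Suppose that they are not all zero. Perturb the four horizontal points $q_i$ by $\delta_i\in\A^{j-1}$, call the new cofactors $c_i(\delta)$, and set
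$$I(\delta)=\iint\prod_i1_{E_{l_i}}(x_i,q_i+\delta_i)\ \psi\Big(\sum_ic_i(\delta)x_i\Big)\,dx\,d\eta.$$
By Lemma \ref{fill}, $I(\delta)=0$ for almost every $\delta$.

For all but finitely many primes $\mathfrak p$, a random integral $\delta_{\mathfrak p}$ makes all the cofactors vanish modulo $\mathfrak p$ with probability $O(\mathrm N\mathfrak p^{-2})$. These probabilities are summable. We can therefore choose a sequence $\delta\to0$ along which $I(\delta)=0$ and the product over all places
$$\prod_{\mathfrak v}\max_i|c_i(\delta)|_{\mathfrak v}$$
stays bounded below. Along this sequence, the images of Haar measure on a fixed compact set under $x\mapsto\sum c_i(\delta)x_i$ have uniformly bounded densities. Approximating $\psi$ locally in $L^1$ by continuous functions, and using continuity of translation in $L^1$ for the $1_{E_l}$, we conclude that $I(0)=0$.

So, for almost every $\eta$, the function $\psi$ vanishes almost everywhere on the open set $U$ where the convolution of the indicator functions of the $c_iE_{l_i,\gamma_i}$, $c_i\neq0$, is positive. At least two of the $c_i$ are non-zero. Remove null sets from the fibres so that each of these finitely many dilates has density $1$ at all its points, along a common sequence of symmetric neighbourhoods of $0$. The convolution of two such sets is positive on their whole sumset, and so
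\begin{equation}\label{sample}
\sum_ic_iE_{l_i,\gamma_i}\subset U.
\end{equation}

Choose $\eta$ so that this holds for all quadruples and $\sum_lX_l\ge\mu$. In case (b) we may also require that two of the $X_l$ be positive. This is automatic unless some $X_l\ge\mu$ with positive probability, and in that event it follows from the pairwise independence of the $X_l$.

Each fibre contributes $O(\xi^{\nu(j-1)})$ to $\sum X_l$. In case (a), any collinear family of fibres contributes $O(\xi^\nu)$. So, if $\xi$ is small enough, there are more than $m+3$ fibres, and their horizontal positions are not collinear in either case.

Given a standard $\epsilon>0$, choose internal sets $A_{l,\gamma}\subset\pi_R^{-1}(\theta E_{l,\gamma})$ of positive measure and total size at least $(1-\epsilon)n$. Let $P^*\subset K^3$ consist of the points of type $l$ with horizontal part $\gamma$ and $x\in A_{l,\gamma}$. This set is non-coplanar. It lies on finitely many parallel lines, whose number is at least four and does not depend on $\epsilon$.

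By (\ref{sample}), the non-zero values of (\ref{det}) on $P^*$ lie in the sets $\pi_R^{-1}(U)$. Each of these is contained in the corresponding $T$ up to a null set. Hence
$$|P^*|\ge(1-\epsilon)n,\qquad v(P^*)\le v(P)+o(n)\le\left(\tfrac13+o(1)\right)n.$$
For small $\epsilon$ this contradicts Theorem \ref{lines}. Theorem \ref{stability} thus follows from the two lemmas.

\section{Proof of the structure lemma (Lemma \ref{structure})}\label{secstructure}

\subsection{A dense subset with small sumset}
We use three known results.
\begin{itemize}
\item If $|X|,|Y|\lesssim n$, and $\gtrsim n$ lines, none horizontal or vertical, each contain $\gtrsim n$ points of $X\times Y$, then $\gtrsim n$ of them are parallel or concurrent (Elekes, \cite{El97}).
\item In an abelian group, $|X|\approx|Y|\approx|X+Y|$ implies $|X+X|\lesssim|X|$ (Pl\"unnecke--Ruzsa, see \cite{TV06}).
\item In a multiplicative group of bounded rank in characteristic zero, the equation $\sum_{i\le k}a_ix_i=1$, with $k\le 3$, has $O(1)$ solutions with no vanishing subsum (Evertse, Schlickewei and Schmidt, \cite{ESS02}).
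\end{itemize}

Suppose that $|X|\approx n$, and that $\gtrsim n$ maps $s\mapsto\kappa(s-b)$, with $\kappa\neq0$ and distinct $b$, send $X$ into $V$. By the first two results, either $|X+X|\lesssim n$, or a translate of $X$ has a product set of size $O(n)$. In the second case we call $X$ \emph{multiplicative}. By Freiman's theorem, the non-zero elements of that translate lie in a multiplicative group of bounded rank. We observe that
\begin{equation}\label{three}
\text{a planar set with three multiplicative projections lies on $O(1)$ lines.}
\end{equation}
Indeed, the three pairwise non-parallel affine forms satisfy a relation $\sum a_iL_i=b$ with all $a_i\ne0$. If $b\neq0$, then all but $O(1)$ points lie on a line where some subsum vanishes. If $b=0$, then $L_1/L_3$ takes $O(1)$ values. A similar use of unit equations appears in \cite{CS07}.

There are only countably many rich planes, and they meet pairwise in null subsets of $P$. By (\ref{flats}) and Lemma \ref{ST}(iii), a dense set of triples span planes with $O(1)$ points of $P$. We claim that one of the following holds.
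\begin{enumerate}
\item[(A)] A dense set of triples span planes with $O(1)$ points of $P$, and these planes have $O(n^2)$ directions.
\item[(B)] In some rich plane $\Pi$, a dense set of pairs have $O(n)$ directions.
\end{enumerate}

Call the direction of a line \emph{popular} if at least $n/8$ pairs of $P$ have it. There are $O(n)$ popular directions. If $H$ is a spanned plane, then $P$ is covered by $|V|$ translates of $H$, so at least $n/4$ pairs are parallel to $H$. If $H$ contains no popular direction, then there are $\gtrsim n^2$ couples of non-parallel pairs among them, and each couple determines the direction of $H$. Such planes therefore have $O(n^2)$ directions.

If (A) fails, it follows that a dense set of triples span planes which have $O(1)$ points and contain a popular direction. Then a dense set of pairs have popular directions. For otherwise there would be $o(n)$ popular directions, whereas some unpopular pair would lie on $\gtrsim n$ of these planes, each with a different popular direction. By Cauchy--Schwarz, the non-collinear triples $(a,b,c)$ with $ab$ and $ac$ popular are dense. Their planes have $O(n^2)$ directions. By Lemma \ref{ST}(iii) and the failure of (A), a dense set of them lie in one rich plane. This gives (B).

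In case (B), by Lemma \ref{ST}(iii), there are $\gtrsim n$ directions in $\Pi$, each shared by $\gtrsim n$ spanned lines. Let $h$ be the projection of $\Pi$ along one of these directions, and fix $w\in P\setminus\Pi$. For such a line $ab$ and $x\in P\cap\Pi$,
$$\det(b-a,w-a,x-a)=\kappa\,(h(x)-h(a))\in V.$$
So $h(P\cap\Pi)$ has a small sumset or is multiplicative. By (\ref{three}), the latter happens for at most two directions. Lemma \ref{ST}(ii) now shows that $P\cap\Pi$ has a sumset of size $O(n)$.

In case (A), we may assume that each of our planes is parallel to $\gtrsim n$ others. If $h$ is a linear form constant on such a plane, then in the same way $h(P)$ has a small sumset or is multiplicative. Almost every pair parallel to a rich plane lies in a rich plane, and almost every point lies in at most one rich plane. Hence almost all our triples have an edge parallel to no rich plane.

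So a set of pairs $(a,b)$ of positive measure are parallel to no rich plane and lie on $\gtrsim n$ of our planes, with a uniform constant. Project along such a pair. By (\ref{three}), at most two of these planes give a multiplicative set $h(P)$. By Lemma \ref{ST}(ii), the projection of $P+P$ has size $O(n)$. These pairs have $\gtrsim n$ directions, so Lemma \ref{ST}(ii) gives $|P+P|\lesssim n$.

In either case, after a translation, a dense subset of $P$ lies in a progression $D$ of size $\approx n$. Since $P$ has no rich line, $D$ spans a subspace of dimension $j\in\{2,3\}$.

\subsection{The number field}
Let $X,Y$ be sets of reals with at least two elements each. Let $\alpha$ be the diameter of $Y$, and let $\beta$ be the smallest gap in $X$. The numbers $\alpha x+\beta y$ with $y\neq\max Y$ are distinct, so
\begin{equation}\label{gap}
|(Y-Y)X+(X-X)Y|\ge\tfrac12|X||Y|.
\end{equation}
This is the real counterpart of a finite field lemma from \cite{BKT04} and \cite{Gl06}, which is applied to determinants in \cite{CHIKR10}. We need to know when it is sharp up to a constant.

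\begin{lemma}\label{field}
Let $X,Z\subset K$ be progressions, and let $Y$ be an infinite set with $XY\subset\gen Z$ and $|X||Y|\gtrsim|Z|$. Then, for some real number field $F$, both $\gen X$ and $\gen Z$ are dilates of blocks of the form $\Omega(N)$.
\end{lemma}

\begin{proof}
Applying (\ref{gap}) to $X$ and $Y+Y$ gives $|Y+Y|\lesssim|Z|/|X|\lesssim|Y|$. By Freiman's theorem and Lemma \ref{blocks}(i), we may assume that $Y$ is a progression. We may also assume that $XY\subset Z$. Note that $|Z|\approx|X||Y|$.

Let $X,Y,Z$ have ranks $a,b,c$, generators $x_i,y_j,z_k$ and sides $M_i,N_j,L_k$. By (\ref{coord}),
$$x_iy_j=\sum_k\gamma_{ijk}z_k,\qquad\gamma_{ijk}\in{}^*\Z,\qquad|\gamma_{ijk}|M_iN_j\le L_k.$$
Every $z_k$ occurs in one of these expressions, since otherwise (\ref{gap}) would give $|X||Y|=o(|Z|)$. So $L_k\ge M_{\min}N_{\min}$ for all $k$.

Multiply the sides of $X$ by $s>0$ and apply (\ref{gap}) again. Whenever $sM_{\max}\ge1$, we get
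$$|Y|\prod_i\max(1,sM_i)\lesssim\prod_k\max(1,sL_k),$$
with a constant independent of $s$. For standard $s$ this reads $s^a\lesssim s^c$, so $a=c$. Suppose that $M_{\min}=o(M_{\max})$. Choose $s$ with $sM_{\min}$ infinitesimal, but with $sM_{\max}$ and $sM_{\min}N_{\min}$ infinite. The left side is then $\gtrsim s^c|Z|/(sM_{\min})$ and the right side is $\approx s^c|Z|$, which is impossible. Thus the $M_i$ are all comparable. In the same way $b=c$ and the $N_j$ are all comparable.

Since $|Z|\approx|X||Y|$, it follows that $L_k\approx M_1N_1$ for all $k$, so the $\gamma_{ijk}$ are standard. The $\Q$-spans $\mathcal X,\mathcal Y,\mathcal Z$ of the generators therefore have dimension $c$ and satisfy $\mathcal Xy=\mathcal Z$ for every non-zero $y\in\mathcal Y$. The field $F=\{\gamma:\gamma\mathcal X\subset\mathcal X\}$ has degree at most $c$ and contains $\mathcal Y/y_1$. Hence $\mathcal X=Fx_1$ and $\mathcal Z=Fx_1y_1$.
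\end{proof}

\begin{lemma}\label{pinned}
Let $A$ be a dense subset of a progression $D$ of size $\approx n$ which spans $K^j$, where $j\in\{2,3\}$. Let $\zeta\in K^j$, and suppose that $\det(x_1-\zeta,\dots,x_j-\zeta)$ takes $O(n)$ values on $A^j$. Then $\zeta\in\gen D$. Moreover, for some real number field and in suitable linear coordinates,
$$\gen D=\Omega(N_1)\times\dots\times\Omega(N_j),$$
with $N_1\ge\dots\ge N_j$ infinite.
\end{lemma}

\begin{proof}
Put $\cG=\gen D$. By Lemma \ref{blocks}(iv), used $j-1$ times, the form $\det(x_1-\zeta,\dots,x_{j-1}-\zeta,\cdot)$ is $O(1)$-to-one on $D$ for almost every $(x_1,\dots,x_{j-1})\in A^{j-1}$. By parts (ii) and (iii), it maps $\cG$ onto one of countably many blocks of size $n$. So the same block $\cH$ occurs for a dense set of tuples. Taking differences in one variable at a time and using part (i), we obtain
\begin{equation}\label{diff}
\det(x_1-\zeta,\cG,\dots,\cG)\subset\cH\ \text{ for a dense set of }x_1,\qquad\det(\cG,\dots,\cG)\subset\cH.
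\end{equation}

Use $K$-independent generators $e_1,\dots,e_j$ of $D$ as a basis. Let $X_i$ be the set of $i$-th coordinates of the points of $2D$ in the span of $e_1,\dots,e_i$. Then $\prod|X_i|\ge|D|$, and $X_1\cdots X_j$ lies in a dilate of $\cH$. The set $X_1$ has bounded doubling, so its $\Q$-span contains a progression $X$ of comparable size. Apply Lemma \ref{field} with $Y=X_2$ if $j=2$, and with $Y=(X_3-X_3)X_2+(X_2-X_2)X_3$ if $j=3$. After rescaling the determinant, we get $\cH=\Omega(R)$ with $R^\nu\approx n$. By Cramer's rule, $D\subset{}^*F^j$.

Let $\Lambda$ be the ${}^*\cO$-module generated by $D$, viewed as a lattice of rank $j\nu$ under the archimedean embeddings. Let $C$ be the product, over the archimedean places, of the absolutely convex hulls of the images of $D$. Determinants of vectors in $\Lambda$ have bounded denominators. Determinants of vectors in $C$ are $O(R)$ at each place.

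Using the norm with unit ball $C$, choose successively shortest ${}^*F$-independent vectors $u_1,\dots,u_j\in\Lambda$. Let their norms be $1/N_1\le\dots\le1/N_j\le1$. Multiplication by each $\omega_i$ is bounded in this norm, so the successive minima of $\Lambda$ are $\approx1/N_i$, each repeated $\nu$ times. Hence
$$n\lesssim|\Lambda\cap C|\lesssim(N_1\cdots N_j)^\nu.$$
On the other hand, $\det(u_1,\dots,u_j)$ is non-zero, has bounded denominator, and has all conjugates $O(R/N_1\cdots N_j)$. So $N_1\cdots N_j\approx R$, and this determinant lies in $F^*$.

Cramer's rule now gives $\cG\subset\bigoplus\Omega(N_i)u_i$. Each $N_i$ is infinite because $D$ spans $K^j$, and equality holds by Lemma \ref{blocks}(i). Finally, (\ref{colon}) and the first inclusion in (\ref{diff}) give $x_1-\zeta\in\cG$.
\end{proof}

\subsection{Conclusion of the proof}
If $j=3$, then Lemma \ref{pinned} applies to every $\zeta\in P$, so $P\subset\Omega(N_1)\times\Omega(N_2)\times\Omega(N_3)$. By saturation we may clear denominators and enlarge the $N_i$ by a common constant. This gives case (a).

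Let $j=2$. Take the plane spanned by $D$ to be horizontal, at height $h_1=0$, and let $P_1$ be its intersection with $P$. Using a fixed apex off this plane, we can apply Lemma \ref{pinned} to each $\zeta\in P_1$. Thus
$$P_1\subset\cG=\Omega(N_1)\times\Omega(N_2).$$
For almost every pair in $P_1$, the difference $u$ has $\gtrsim n$ representations in $P_1-P_1$, and $\det(u,\cdot)$ is $O(1)$-to-one on $P_1$. Put $X=\det(u,P_1)$ and $X'=\det(u,P_1\cap(P_1-u))$. Then $V\supset H(X-X')$, where $H$ is the set of non-zero heights of points of $P$. By Lemma \ref{ST}(i), $P$ lies on finitely many horizontal planes. Let $P_1,\dots,P_m$ be its intersections with the rich ones, at heights $h_l$, and regard them as subsets of $K^2$. By (\ref{flats}), $m\ge2$.

For $l>1$ we have $h_l\det(P_l-P_l,P_1-P_1)\subset V$. Only $O(n/k)$ lines through $0$ contain more than $k$ points of $2D$. So, by Lemma \ref{ST}(iii), $\det(b-a,\cdot)$ is $O(1)$-to-one on $D$ for almost all $a,b\in P_l$. As in the proof of Lemma \ref{pinned}, there are $a\in P_l$, a dense set $U\subset P_l-a$ and a block $\cH$ of size $n$ with $\det(U,\cG)\subset\cH$.

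Let $U_1,U_2$ be the coordinate projections of $U$. Both $U_1\Omega(N_2)$ and $U_2\Omega(N_1)$ lie in $\cH$, so $|U_i|\lesssim N_i^\nu$ by (\ref{gap}). Since $|U|\gtrsim n$, we have $|U_i|\approx N_i^\nu$. Lemma \ref{field} gives $\cH=\lambda_l\Omega(N_1N_2)$ for some $\lambda_l$. The field is the same, because $F$ is the stabilizer of $\Omega(N_2)$. By (\ref{colon}), $U\subset\lambda_l\cG$. Put $\lambda_1=1$.

By Lemma \ref{pinned}, all of $P_l$ lies in one coset of $\lambda_l\cG$. Apply a shear so that $0\in P_1$ and $0\in P_2$. Let $l\ge3$ and $s=h_l/h_2$. The line through $w_1\in P_1$ and $w_2\in P_2$ meets the $l$-th plane at $\zeta=(1-s)w_1+sw_2$. The tetrahedra with vertices $w_1,w_2$ and $x_1,x_2\in P_l$ show that
$$h_2\det(x_1-\zeta,x_2-\zeta)\in V.$$
By Lemma \ref{pinned}, $\zeta$ lies in the same coset as $P_l$. Taking $w_1=w_2=0$ gives $P_l\subset\lambda_l\cG$. Varying $w_1$ and $w_2$ then shows that $(1-s)\lambda_1/\lambda_l$ and $s\lambda_2/\lambda_l$ lie in $F$.

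Hence all the vectors $\bh_l=(h_l,1)/\lambda_l$ lie in $F\bh_1+F\bh_2$. A point $w\in P_l$ has homogeneous coordinates $\lambda_l(w/\lambda_l,\bh_l)$. Taking $\bh_1,\bh_2$ as a basis and clearing denominators gives case (b).

\section{Proof of the equidistribution estimate (Lemma \ref{fill})}\label{secfill}

Fix the indices $l_1,\dots,l_4$. Let $\mathbf q=(q_1,\dots,q_4)$ be uniformly distributed over all quadruples of horizontal parts in the boxes of Lemma \ref{structure}.

\subsection{A second moment bound}
We claim that, for almost every $\mathbf q$ and every $i$,
\begin{equation}\label{kernel}
\Big|\Big\{x\in\cO(2N_1)^4:\sum_kc_kx_k=0,\ x_i=0\Big\}\Big|\lesssim\frac{N_1^{3\nu}}{n}.
\end{equation}
Let $L\subset K^4$ be spanned by the last two columns of the matrix in (\ref{det}), and let $L'$ be spanned by the last three. For almost every $\mathbf q$, $L'$ is the kernel of $x\mapsto\sum c_kx_k$.

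We have $|\cO(N_3)^4\cap L|\lesssim N_3^\nu$. This is trivial in case (b). In case (a) it is Lemma \ref{blocks}(iv), applied modulo $K(1,1,1,1)$. The lattice $L\cap{}^*\cO^4$ has rank $2\nu$, so a covering argument gives
$$|\cO(N_2)^4\cap L|\lesssim(N_2/N_3)^{2\nu}N_3^\nu.$$
By Lemma \ref{blocks}(iv), the same bound holds for $L'$, for almost every choice of the $y_i$. The lattice in $L'$ has rank $3\nu$. So, for standard $C$,
$$|\cO(CN_1)^4\cap L'|\lesssim(N_1/N_2)^{3\nu}(N_2/N_3)^{2\nu}N_3^\nu\approx N_1^{4\nu}/n.$$
Finally, $L$ contains a vector of $\cO^4$ whose $i$-th entry is non-zero. Adding its multiples by $\cO(N_1)$ to the vectors counted in (\ref{kernel}) gives distinct points of $\cO(CN_1)^4\cap L'$. This proves the claim.

Let $\mathcal Q$ be an internal set of quadruples, of measure at least $1-\epsilon$, on which (\ref{kernel}) holds with a uniform constant. Identify the internal characters $\alpha$ of ${}^*\cO$ with points of ${}^*(\R/\Z)^\nu$. Write $c\alpha$ for the character $x\mapsto\alpha(cx)$, and $\|\alpha\|$ for the distance from $\alpha$ to $0$. Define
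$$\hat f_{q_i}(\alpha)=\frac1{|\cO(N_1)|}\sum_{(x,q_i)\in P_{l_i}}\alpha(x),\qquad S_{\mathbf q}(\alpha)=\prod_i\hat f_{q_i}(c_i\alpha),\qquad S=\mathbb E_{\mathbf q}\,1_{\mathcal Q}(\mathbf q)S_{\mathbf q}.$$
The function
$$r(t)=n\int S(\alpha)\overline{\alpha(t)}\,d\alpha$$
is a normalized count of the representations of $t$ in the form (\ref{det}) with $\mathbf q\in\mathcal Q$. It is supported on $T$.

By (\ref{kernel}), there is a standard $C$ such that, for all $\mathbf q\in\mathcal Q$ and all $i$,
$$n\int\prod_{k\neq i}|\hat f_{q_k}(c_k\alpha)|^2d\alpha\le C.$$
In particular $n\int|S|^2\le C$. If $|S_{\mathbf q}|\le\tau$, then one of its four factors is at most $\tau^{1/4}$. Hence
$$n\int_{|S_{\mathbf q}|\le\tau}|S_{\mathbf q}|^2\le4C\tau^{1/2},\qquad n\int_{|S_{\mathbf q}|>\tau}|S_{\mathbf q}|\le\frac C\tau.$$
Averaging over $\mathbf q$, we can write $S=S'+S''$ with $n\int|S'|\le C/\tau$ and $n\int|S''|^2\le4C\tau^{1/2}$. By Cauchy--Schwarz,
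\begin{equation}\label{minor}
n\int_{|S|<\delta}|S|^2\le\frac{C\delta}\tau+2C\tau^{1/4}.
\end{equation}
With $\tau=\delta^{1/2}$, the right side tends to $0$ with $\delta$.

\subsection{The large Fourier coefficients}
Suppose that $|S(\alpha)|\ge\delta$, with $\delta>0$ standard. Relabel so that $c_1$ is not identically zero. Then we can fix $q_1$ so that $|\hat f_{q_1}(c_1\alpha)|\ge\delta/2$ for a dense set of $(q_2,q_3,q_4)$. The large sieve inequality bounds the sum of $|\hat f_{q_1}|^2$ over any $1/N_1$-separated set by $O(1)$. So, for a dense set of $(q_2,q_3,q_4)$, the character $c_1\alpha$ lies in one ball of radius $O(1/N_1)$.

Let $\mathcal S$ be the $\Q$-span of $\{c\in{}^*\cO:\|c\alpha\|\lesssim1/N_1\}$. It contains the differences of these values of $c_1$.

In case (b), $c_1$ is a non-zero linear form in $y_2,y_3,y_4$ with coefficients in $\cO$. So $\Omega(N_2)\subset\mathcal S$ by Lemma \ref{blocks}(i). In case (a),
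$$\pm c_1=(y_2-y_4)(z_3-z_4)-(y_3-y_4)(z_2-z_4).$$
Taking differences in $y_2$ and then in $z_3$, and using Lemma \ref{blocks}(i) each time, gives $\Omega(N_2)\Omega(N_3)\subset\mathcal S$.

In both cases $\mathcal S$ contains every integer $k$ with $0\le k\le N_2N_3$. By saturation, there is a standard positive integer $M$ with $\|kM\alpha\|\le M/N_1$ for all these $k$. Since $N_1$ is infinite, this forces
\begin{equation}\label{major}
\|M\alpha\|\le M/R.
\end{equation}
By saturation again, one $M$ serves for all $\alpha$ with $|S(\alpha)|\ge\delta$.

\subsection{Conclusion of the proof}
Let $r_\delta$ be the contribution to $r$ from the set $\{|S|\ge\delta\}$. This set has measure $O(1/n)$, so $r_\delta$ is bounded. By (\ref{major}), on each residue class modulo $M$ it is a Lipschitz function of the coordinates of $t/R$. Its standard part is therefore a continuous function of $\pi_R(t)$.

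By (\ref{minor}) and Plancherel's theorem, $r_\delta$ tends to $r$ in $L^2$ as $\delta\to0$, with respect to counting measure divided by $n$. So $\st r$ agrees almost everywhere with a function of $\pi_R(t)$.

Now $r(1-1_T)=0$. The conditional expectation of $1-1_T$ with respect to $\pi_R$ is $\psi\circ\pi_R$. It follows that the Loeb integral of $(\st r)\,(\psi\circ\pi_R)$ is zero. Since $r$ is bounded in $L^2$, this says that $\psi\circ\pi_R$ vanishes at the determinant of almost every quadruple of points with $\mathbf q\in\mathcal Q$. Letting $\epsilon\to0$ removes the restriction on $\mathbf q$. Finally, $\pi_R$ carries the determinant of four points to the determinant of their images in $\A^j$. This proves Lemma \ref{fill}, and with it Theorems \ref{stability} and \ref{main}.

\end{document}
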